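\documentclass[a4paper]{amsart}

\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EEt}{\mathbf{E}^\tau}
\newcommand{\PPt}{\mathbf{P}^\tau}
\newcommand{\hX}{\hat{X}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\e}{^{(\eps)}}
\newcommand{\en}{^{(\eps_n)}}

\title[A short proof of the scaling limit of Bouchaud's trap model]{A short proof of the scaling limit of Bouchaud's trap model on $\Z^d$}
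\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When its traps have independent depths with a polynomial tail and infinite mean, Bouchaud's trap model on $\Z^d$ is known to rescale, in almost every environment, to the fractional kinetics process. We give a short proof of this theorem, valid for all $d \ge 3$ and all values of the asymmetry parameter. The model is a time change of a walk among random conductances, and the Laplace transform of the clock solves a linear equation. We estimate how the solution responds when a single trap is made deeper, using the fact that a unit electric current carries at most one unit through any edge. This one estimate yields both the concentration of the solution and the limit of its mean.
\end{abstract}

\maketitle

\section{Introduction}

Bouchaud's trap model is a Markov chain on $\Z^d$ that is slowed down by a random landscape $\tau = (\tau_x)_{x \in \Z^d}$, the number $\tau_x$ being the depth of the trap at $x$. Given a parameter $a \in [0,1]$, the chain $(X_t)_{t \ge 0}$ moves from $x$ to each neighbour $y \sim x$ at rate $\tau_x^{a-1} \tau_y^a$. Its law and expectation, for a fixed environment $\tau$ and starting point $x$, are denoted by $\PPt_x$ and $\EEt_x$. The environment has law $\P$, with expectation $\E$. Under $\P$ the depths are independent and identically distributed in $[1,\infty)$, and for some $\alpha \in (0,1)$,
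\begin{equation}
\label{tail}
\P[\tau_0 \ge y] \sim y^{-\alpha} \qquad (y \to \infty).
\end{equation}
Our subject is the limit of the process $X\e(t) = \sqrt{\eps}\, X_{\eps^{-1/\alpha} t}$ as $\eps \to 0$.

\begin{thm}
\label{t:main}
Let $d \ge 3$. For $\P$-almost every $\tau$, the process $X\e$ converges in law under $\PPt_0$, in Skorokhod's $J_1$ topology, to $B \circ H^{-1}$. Here $B$ is a non-degenerate Brownian motion, $H$ is an $\alpha$-stable subordinator independent of $B$, and their laws do not depend on $\tau$.
\end{thm}

The limit is called the fractional kinetics process. For $d \ge 5$, Theorem~\ref{t:main} is the main theorem of Mourrat \cite{mou}, and for $d \ge 3$ it is due to Barlow and \v{C}ern\'y \cite{barcer}. Only the proof given here is new.

The model comes from the physics of aging in glasses \cite{bou,rmb}; see \cite{rev} for a survey. In dimension one its limit is a singular diffusion \cite{fin,dim1}. For $a = 0$ and $d \ge 2$, Ben Arous and \v{C}ern\'y \cite{dim2} found the fractional kinetics limit by the coarse-graining method of \cite{bcm}. Fontes and Mathieu \cite{fm} treated more general walks whose jump chain does not depend on the environment.

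For general $a$, the usual starting point is a time change. Let $\hX$ be the walk with generator
$$
Lf(x) = \sum_{y \sim x} c_{xy} (f(y) - f(x)), \qquad c_{xy} = (\tau_x \tau_y)^a \ge 1,
$$
and let $A(t) = \int_0^t \tau_{\hX_s} \dd s$ be its \emph{clock}. Then $X_t = \hX_{A^{-1}(t)}$, so that
\begin{equation}
\label{timechange}
X\e = \hX\e \circ (H\e)^{-1}, \qquad \hX\e(t) = \sqrt{\eps}\, \hX_{t/\eps}, \qquad H\e(t) = \eps^{1/\alpha} A(t/\eps).
\end{equation}

Besides textbook results, we quote two facts. Both concern the walk $\hX$ and not its clock, and both are also taken from the literature in \cite{mou}. The first is the invariance principle of Barlow and Deuschel \cite[Theorems~1.1 and~6.1]{bardeu}, whose hypothesis is checked for the present conductances in \cite[Lemma~9.1]{barcer}.

\begin{thm}[Barlow--Deuschel]
\label{t:qip}
For almost every $\tau$, the walk $\hX$ does not explode, and $\hX\e$ converges in law under $\PPt_0$, in the $J_1$ topology, to a Brownian motion $B$ with covariance $\sigma^2 \mathrm{Id}$, where $\sigma > 0$ is deterministic.
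\end{thm}

The second is Nash's bound, which holds for any conductances that are at least~$1$ (see \cite{cks} or \cite[Lemma~2.8]{bardeu}). For a constant $C$ depending only on $d$,
\begin{equation}
\label{nash}
p_t(x,y) := \PPt_x[\hX_t = y] \le C t^{-d/2} \qquad (t > 0, \ x,y \in \Z^d).
\end{equation}

The difficulty in Theorem~\ref{t:main} lies in the clock. To describe its limit, let $\cN$ be the set made of the origin and its neighbours, and let $\cE(f) = \sum c_{xy} (f(y)-f(x))^2$, each edge being counted once. Define the capacity
\begin{equation}
\label{defK}
K = \inf \{ \cE(f) : f \text{ finitely supported}, \ f = 1 \text{ on } \cN_a \},
\end{equation}
where $\cN_a = \cN$ if $a > 0$, and $\cN_0 = \{0\}$. It is positive and integrable (Proposition~\ref{p:W}). From now on, $H$ is a subordinator independent of $B$, with Laplace exponent
\begin{equation}
\label{defpsi}
\psi(\lambda) = \frac{\pi \alpha}{\sin(\pi \alpha)} \ \E[K^{1-\alpha}] \ \lambda^\alpha .
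\end{equation}
This is another way of writing the exponent found in \cite{mou}. We also recover the joint convergence proved there.

\begin{thm}
\label{t:joint}
Let $d \ge 3$. For almost every $\tau$, the pair $(\hX\e, H\e)$ converges in law under $\PPt_0$ to $(B,H)$, in the $J_1 \times M_1$ topology.
\end{thm}

Both theorems follow by soft arguments from a statement about the clock at a single time.

\begin{prop}
\label{p:clock}
Let $d \ge 3$. For almost every $\tau$, and all $\lambda, t \ge 0$,
$$
\EEt_0\big[ e^{-\lambda H\e(t)} \big] \xrightarrow[\eps \to 0]{} e^{-t \psi(\lambda)}.
$$
\end{prop}

Here is the idea of its proof. Kill the walk $\hX$ at rate $\lambda \eps^{1/\alpha} \tau_y$ when it is at $y$, and let $u(x)$ be the probability that, started from $x$, it survives up to an independent exponential time of rate $\beta \eps$. By stationarity, the gradient of $u$ is small in mean square. Now make the trap at the origin deeper. This raises the killing rate at one site, and it raises $2d$ conductances, possibly by an enormous amount. The point is that the second change moves $u$ by no more than the gradient of $u$ at the origin, \emph{however large the new conductances are}. We use this twice. Applied to a resampled depth, it gives $\var(u(0)) \le C \eps^{1/4}$ through the Efron--Stein inequality. Applied to a depth of order $\eps^{-1/\alpha}$, it expresses the value of $u$ at a deep trap in terms of $\E[u(0)]$, and this closes an equation for $\E[u(0)]$.

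The earlier proofs for $a > 0$ need considerably more. Barlow and \v{C}ern\'y \cite{barcer} coarse-grain the trajectory with the help of sharp heat kernel and Green function estimates. Gayrard and \v{S}vejda \cite{gs} cut the clock into blocks and verify a criterion of Durrett and Resnick, using Gaussian bounds and a local limit theorem. Mourrat \cite{mou} combines the mixing estimate of \cite{vardecay} with a law of large numbers for the range and a description of the environment around the successive deep traps. The argument below uses none of these, and never separates deep traps from shallow ones. On the other hand, it does not reach $d = 2$, which is treated in \cite{cer,gs}, nor the aging results of \cite{gs}.

Several of its ideas have a history. That sparse absorbers act as a constant killing rate, given by their capacity, is classical in homogenization \cite{pv}. Gloria and Otto \cite{go}, after Naddaf and Spencer, bound the variance of solutions of elliptic equations through their sensitivity to one coefficient. Benjamini and Rossignol \cite{br} combine the Efron--Stein inequality with the bound on unit currents to study effective resistances. Identifying the limit by computing a stationary expectation in two ways is an idea of \cite{mou}, where it is applied to a different functional. Passing from a variance bound to a quenched statement along a subsequence follows Bolthausen and Sznitman \cite{bs}. Smaller debts are indicated where they occur.

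Convergence of processes always means convergence on every interval $[0,T]$, and we refer to \cite{whitt} for the topologies $J_1$ and $M_1$. We assume $d \ge 3$ throughout. Constants $C$ may change from line to line, and never depend on $\eps$ or $\tau$.

Section~\ref{s:surv} introduces the function $u$, and Section~\ref{s:deep} contains the estimate on one trap. The variance of $u(0)$ is bounded in Section~\ref{s:var}. Its mean is found in Section~\ref{s:mean}, which completes the proof of Proposition~\ref{p:clock}. Section~\ref{s:joint} deals with the joint law of the walk and its clock, and the two theorems are deduced in Section~\ref{s:concl}. Two elementary facts about capacities are proved in the appendix, Section~\ref{s:app}.

\section{The survival probability}
\label{s:surv}

We only consider environments in which $\hX$ does not explode. This property is not affected by a change of $\tau_0$, since an exploding trajectory visits $\cN$ only finitely many times.

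For $\mu \in (0,1]$ and $\nu \ge 0$, put $k(x) = \mu + \nu \tau_x$ and
$$
G(x,y) = \EEt_x \left[ \int_0^\infty e^{-\mu t - \nu A(t)} \1_{\{\hX_t = y\}} \dd t \right].
$$
This is the Green function of the walk killed at rate $k$, and we recall its standard properties. It is symmetric, $G(x,\cdot)$ is summable, and $(k - L) G(x,\cdot) = \1_x$. By (\ref{nash}), $G$ is bounded by a constant depending only on $d$. The Dirichlet principle (see \cite[Chapter~2]{lp}, the killing being represented by edges to a grounded vertex) reads
\begin{equation}
\label{dirichlet}
G(y,y)^{-1} = \inf \Big\{ \cE(f) + \sum_x k(x) f(x)^2 : f \text{ finitely supported}, \ f(y) = 1 \Big\}.
\end{equation}
Finally, let $T_S$ be the hitting time of a set $S$. If $w$ is bounded and $(k-L)w = 0$ outside $S$, then $e^{-\mu t - \nu A(t)} w(\hX_t)$, stopped at $T_S$, is a bounded martingale. Hence
\begin{equation}
\label{maxprinc}
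|w(x)| \le \|w\|_\infty \ \EEt_x[e^{-\mu T_S}].
\end{equation}
Taking $S = \emptyset$ shows that $k - L$ is injective on bounded functions.

Until the end of Section~\ref{s:mean}, we fix $\beta, \lambda > 0$, on which constants may depend, and for $\eps \le 1/\beta$ we take
$$
\mu = \beta \eps, \qquad \nu = \lambda \eps^{1/\alpha}, \qquad u(x) = \mu \sum_y G(x,y).
$$
Then $0 \le u \le 1$, and
\begin{equation}
\label{equ}
(k - L) u = \mu, \qquad u(0) = \int_0^\infty \beta e^{-\beta t} \, \EEt_0\big[ e^{-\lambda H\e(t)} \big] \dd t.
\end{equation}
We write
$$
m = \E[u(0)], \qquad \Delta = \sum_{y \sim 0} |u(y) - u(0)|.
$$

\begin{prop}
\label{p:stat}
We have $\E[\nu \tau_0 u(0)] = \mu (1-m)$ and $\E[\Delta^2] \le 4 d \mu$.
\end{prop}

\begin{proof}
Let $(\theta_x \tau)_y = \tau_{x+y}$, and let $\htau(t) = \theta_{\hX_t} \tau$ be the environment seen from the walk. As is well known \cite{masi}, this process preserves $\P$. Indeed, for $F \ge 0$, translation invariance and the symmetry of $p_t$ give
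$$
\E \sum_x p_t(0,x) F(\theta_x \tau) = \E \sum_x p_t(-x,0) F(\tau) = \E[F].
$$
Suppose that $f(x) = F(\theta_x \tau)$ with $F$ bounded, and that $Lf$ is bounded below by a constant. Apply Dynkin's formula up to the exit time of a box, and let the box grow. By bounded convergence on the left and monotone convergence on the right,
$$
\EEt_0[f(\hX_1)] - f(0) = \int_0^1 \EEt_0[Lf(\hX_t)] \dd t.
$$
Averaging over $\tau$ gives $\E[Lf(0)] = 0$.

This applies to $f = u$, since $Lu = ku - \mu \ge -\mu$, and proves the first claim. It also applies to $f = u^2$, since
$$
L(u^2)(0) = 2 u(0) Lu(0) + \sum_{y \sim 0} c_{0y} (u(y) - u(0))^2 \ge -2\mu + \frac{\Delta^2}{2d},
$$
and this proves the second.
\end{proof}

\section{Deepening one trap}
\label{s:deep}

In what follows, $\tau'$ denotes an environment that agrees with $\tau$ outside the origin, and a prime marks objects computed in $\tau'$. The next estimate is deterministic.

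\begin{prop}
\label{p:deep}
If $\tau_0' \ge \tau_0$, then for every $x \in \Z^d$,
$$
\big| u'(x) - u(x) + \nu (\tau_0' - \tau_0) \, G'(x,0) \, u(0) \big| \le \Delta.
$$
\end{prop}

\begin{proof}
We first check the classical bound on a unit current: for all $x$ and all $y \sim z$,
\begin{equation}
\label{current}
c'_{yz} \, |G'(x,y) - G'(x,z)| \le 1.
\end{equation}
Write $g = G'(x,\cdot)$, and suppose that $g(y) > g(z)$. The set $S = \{g \ge g(y)\}$ is finite, because $g$ is non-negative and summable. Summing $(k' - L') g = \1_x$ over $S$, we get
$$
\sum_{i \in S} k'(i) g(i) + \sum_{i \in S, \ j \notin S, \ i \sim j} c'_{ij} (g(i) - g(j)) \le 1.
$$
All the terms are non-negative, and one of them is the left side of (\ref{current}).

Now subtract the equations (\ref{equ}) satisfied by $u'$ and $u$:
$$
(k' - L')(u' - u) = - \nu (\tau_0' - \tau_0) u(0) \1_0 + \sum_{y \sim 0} (c'_{0y} - c_{0y}) (u(y) - u(0)) (\1_0 - \1_y).
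$$
As $k' - L'$ is injective on bounded functions, the quantity to be estimated is the absolute value of
$$
\sum_{y \sim 0} (u(y) - u(0)) \, (c'_{0y} - c_{0y}) \big( G'(x,0) - G'(x,y) \big).
$$
Since $0 \le c'_{0y} - c_{0y} \le c'_{0y}$, the result follows from (\ref{current}).
\end{proof}

\section{Decay of the variance}
\label{s:var}

The conductances need not be integrable, but the origin is surrounded by a box whose boundary has moderate conductance. Let $\Lambda_r = \{-r,\ldots,r\}^d$, and
\begin{equation}
\label{defW}
W = \inf_{r \ge 1} W_r, \qquad W_r = |\Lambda_r| + \cE(\1_{\Lambda_r}).
\end{equation}
The variable $W$ does not depend on $\tau_0$, and all its moments are finite (Proposition~\ref{p:W}).

\begin{prop}
\label{p:var}
We have $\var(u(0)) \le C \eps^{1/4}$.
\end{prop}

\begin{proof}
The Efron--Stein inequality \cite{es,steele} states that, for a bounded function $F$ of the environment, $\var(F) \le \frac12 \sum_z \E[(F(\tau^z) - F(\tau))^2]$, where $\tau^z$ is obtained by resampling $\tau_z$. (It extends from finitely to countably many variables by martingale convergence.) Let $\tau_0'$ be an independent copy of $\tau_0$, and let $w = (u' - u) \1_{\{\tau_0' \ge \tau_0\}}$. Translating $z$ to the origin, and using that $\tau$ and $\tau'$ are exchangeable, we obtain
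\begin{equation}
\label{es}
\var(u(0)) \le \frac12 \sum_z \E\big[ (u'(-z) - u(-z))^2 \big] = \E\big[ \|w\|_2^2 \big],
\end{equation}
where $\|\cdot\|_p$ is the norm of $\ell^p(\Z^d)$.

We first bound $\|w\|_\infty$. Since $|w| \le 1$ and $G' \le C$, Proposition~\ref{p:deep} gives $\|w\|_\infty \le \Delta + C (1 \wedge \nu \tau_0')$. By (\ref{tail}),
$$
\E[1 \wedge \nu \tau_0'] = \int_0^1 \P[\nu \tau_0 > y] \dd y \le C \nu^\alpha \le C \eps.
$$
Together with Proposition~\ref{p:stat}, this shows that
\begin{equation}
\label{supw}
\E\big[ \|w\|_\infty^2 \big] \le C \eps.
\end{equation}

To pass to $\|w\|_2$, let $R$ be the Green function with the same $\mu$ and with $\nu = 0$. For $y \in \cN$, the test functions $\1_{\Lambda_r}$ in (\ref{dirichlet}) give $R(y,y)^{-1} \le W$. As $(k-L) w = 0$ outside $\cN$, inequality (\ref{maxprinc}) and the strong Markov property yield
$$
|w(x)| \le \|w\|_\infty \sum_{y \in \cN} \frac{R(x,y)}{R(y,y)} \le W \|w\|_\infty \sum_{y \in \cN} R(x,y).
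$$
By (\ref{nash}) and $p_t \le 1$, we have $p_t(y,y) \le C t^{-3/2}$ for all $t > 0$. Therefore
$$
\sum_x R(x,y)^2 = \int_0^\infty t e^{-\mu t} p_t(y,y) \dd t \le C \eps^{-1/2},
$$
and $\|w\|_2^2 \le C \eps^{-1/2} W^2 \|w\|_\infty^2$. Using H\"older's inequality, $\|w\|_\infty \le 1$ and (\ref{supw}), we conclude that the right side of (\ref{es}) is at most
\[
C \eps^{-1/2} \ \E[W^8]^{1/4} \ \E\big[ \|w\|_\infty^2 \big]^{3/4} \le C \eps^{1/4}. \qedhere
\]
\end{proof}

\section{The Laplace exponent}
\label{s:mean}

We now evaluate the left side of the identity in Proposition~\ref{p:stat}, by conditioning on the depth of the origin.

\begin{prop}
\label{p:mean}
As $\eps \to 0$, the mean $m$ converges to $\beta/(\beta + \psi(\lambda))$.
\end{prop}

\begin{proof}
Let $q(s) = \inf\{y : \P[\tau_0 > y] \le s\}$. This function maps Lebesgue measure on $(0,1)$ to the law of $\tau_0$. By (\ref{tail}), $q(s) \sim s^{-1/\alpha}$ as $s \to 0$, and $q(s) \le C s^{-1/\alpha}$ on $(0,1)$. For $0 < s < 1/\eps$, set
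$$
I_\eps(s) = \E[\nu \tau_0' u'(0)], \qquad \text{where } \tau_0' = q(\eps s),
$$
and set $I_\eps(s) = 0$ for $s \ge 1/\eps$. Proposition~\ref{p:stat} then says that
\begin{equation}
\label{balance}
\beta (1 - m) = \int_0^\infty I_\eps(s) \dd s.
\end{equation}

Summing $(k' - L') u' = \mu$ over $\Lambda_r$, and using $0 \le u' \le 1$, we find that $\nu \tau_0' u'(0) \le W_r$ for every $r \ge 1$. Also $\nu \tau_0' \le C s^{-1/\alpha}$. Hence $I_\eps(s) \le \min(\E[W], C s^{-1/\alpha})$, and this bound is integrable on $(0,\infty)$ because $\alpha < 1$.

Fix $s$, put $v = \lambda s^{-1/\alpha}$, and let $\eps \to 0$. Then $\tau_0' \to \infty$ and $\nu \tau_0' \to v$. For each $\tau$, Proposition~\ref{p:deep} applies as soon as $\eps$ is small, and gives
$$
\big| u'(0) - \big( 1 - \nu (\tau_0' - \tau_0) G'(0,0) \big) u(0) \big| \le \Delta.
$$
Here $\Delta$ and $u(0) - m$ tend to $0$ in probability, by Propositions~\ref{p:stat} and~\ref{p:var}, while $G'(0,0) \to (v + K)^{-1}$ by Proposition~\ref{p:green}. The bounded variable $u'(0) - m K/(v+K)$ thus tends to $0$ in probability, and so
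$$
I_\eps(s) - m I(s) \to 0, \qquad \text{where } I(s) = \E\left[ \frac{v K}{v + K} \right] = \E\left[ \frac{K}{1 + K s^{1/\alpha}/\lambda} \right].
$$
The substitution $s = (\lambda/K)^\alpha r$ under the expectation shows that
$$
\int_0^\infty I(s) \dd s = \lambda^\alpha \, \E[K^{1-\alpha}] \int_0^\infty \frac{\mathrm{d} r}{1 + r^{1/\alpha}} = \psi(\lambda).
$$
By (\ref{balance}) and dominated convergence, $\beta (1-m) - m \psi(\lambda) \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:clock}]
Along $\eps_n = n^{-8}$, the variances in Proposition~\ref{p:var} are summable. Hence, almost surely,
\begin{equation}
\label{asu}
u(0) \to \frac{\beta}{\beta + \psi(\lambda)}
\end{equation}
along this sequence. Since $u(0)/\eps = \beta \sum_y G(0,y)$ is monotone in $\eps$, and $\eps_{n+1}/\eps_n \to 1$, the convergence holds as $\eps \to 0$.

Take an environment in which (\ref{asu}) holds for all rational $\beta, \lambda > 0$, and fix such a~$\lambda$. The function $t \mapsto 1 - \EEt_0[e^{-\lambda H\e(t)}]$ is the distribution function of a probability measure on $\R_+$. By (\ref{equ}), the Laplace transform of this measure at $\beta$ is $1 - u(0)$. It tends to $\psi(\lambda)/(\beta + \psi(\lambda))$ for rational $\beta$, and thus for all $\beta > 0$ by monotonicity. By the continuity theorem, the measure converges to the exponential law of rate $\psi(\lambda)$. This is the claim for rational $\lambda$ and all $t$. Monotonicity extends it to all $\lambda$.
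\end{proof}

\section{The joint law of the walk and its clock}
\label{s:joint}

Over a short time $h$, the rescaled walk moves by about $h^{1/2}$, whereas the clock makes a significant move only with probability of order $h$. Their correlation is therefore $o(h)$, and the Markov property turns this into independence in the limit.

\begin{prop}
\label{p:fdd}
For almost every $\tau$, the finite-dimensional distributions of $(\hX\e, H\e)$ at rational times converge under $\PPt_0$ to those of $(B,H)$.
\end{prop}

\begin{proof}
For $\zeta = (\xi,\lambda) \in \Q^d \times \Q_+$, let $\Psi(\zeta) = \sigma^2 |\xi|^2/2 + \psi(\lambda)$ and
$$
\chi_\zeta(s,t) = \exp\Big( i \xi \cdot \big(\hX\e(t) - \hX\e(s)\big) - \lambda \big(H\e(t) - H\e(s)\big) \Big).
$$
The distributions in question are tight, by Theorem~\ref{t:qip} and Proposition~\ref{p:clock}, and a Fourier--Laplace transform is determined by its values at rational points. So it suffices to show, for each choice of rationals $0 = t_0 < \cdots < t_n$ and of $\zeta_1, \ldots, \zeta_n$, that almost surely
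\begin{equation}
\label{fdd}
\EEt_0\Big[ \prod_{l=1}^n \chi_{\zeta_l}(t_{l-1},t_l) \Big] - \prod_{l=1}^n e^{-(t_l - t_{l-1}) \Psi(\zeta_l)} \xrightarrow[\eps \to 0]{} 0.
\end{equation}

Consider first a single interval $[0,h]$, and the error
$$
f_\eps^{\zeta,h}(\tau) = \big| \EEt_0[\chi_\zeta(0,h)] - e^{-h \Psi(\zeta)} \big|.
$$
Write $U = e^{i \xi \cdot \hX\e(h)}$ and $Y = e^{-\lambda H\e(h)} \in [0,1]$. By H\"older's inequality,
\begin{align*}
\big| \EEt_0[UY] - \EEt_0[U] \, \EEt_0[Y] \big| & = \big| \EEt_0\big[ (U - \EEt_0[U]) (1 - Y) \big] \big| \\
& \le 2 \, \EEt_0\big[ |U - 1|^4 \big]^{1/4} \ \EEt_0[1 - Y]^{3/4}.
\end{align*}
Theorem~\ref{t:qip} and Proposition~\ref{p:clock} show that $\EEt_0[U] \, \EEt_0[Y] \to e^{-h \Psi(\zeta)}$, and that the limit of the right side is at most $C_\zeta h^{1/2} h^{3/4}$, where $C_\zeta$ depends neither on $h$ nor on $\tau$. Thus, almost surely,
\begin{equation}
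\label{onestep}
\limsup_{\eps \to 0} f_\eps^{\zeta,h}(\tau) \le C_\zeta h^{5/4}.
\end{equation}
Note that $f_\eps^{\zeta,h}$ is continuous in $\eps$, since $\hX$ almost surely does not jump at a given time. The following lemma, proved below, carries (\ref{onestep}) to later intervals.

\begin{lem}
\label{l:later}
Let $f_\eps(\tau) \in [0,2]$ be measurable in $\tau$ and continuous in $\eps$, and let $b \ge 0$ be a constant such that $\limsup_{\eps \to 0} f_\eps \le b$ almost surely. Then for each $s \ge 0$, almost surely,
$$
\limsup_{\eps \to 0} \EEt_0\big[ f_\eps(\htau(s/\eps)) \big] \le b.
$$
\end{lem}

Choose a rational $h > 0$ of which every $t_l$ is an integer multiple, and let $N = t_n/h$. For $0 \le j < N$, let $\zeta(j) = \zeta_l$ if $t_{l-1} \le jh < t_l$, and put $\chi_j = \chi_{\zeta(j)}(jh,(j+1)h)$ and $\rho_j = e^{-h \Psi(\zeta(j))}$. The difference in (\ref{fdd}) equals
$$
\sum_{j=0}^{N-1} \EEt_0\big[ \chi_0 \cdots \chi_{j-1} (\chi_j - \rho_j) \big] \, \rho_{j+1} \cdots \rho_{N-1}.
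$$
By the Markov property at time $jh/\eps$, the term of index $j$ has modulus at most $\EEt_0[ f_\eps^{\zeta(j),h}(\htau(jh/\eps)) ]$. By (\ref{onestep}) and the lemma, the upper limit of the modulus of the sum is almost surely at most $t_n h^{1/4} \max_l C_{\zeta_l}$. Letting $h \to 0$ proves (\ref{fdd}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:later}]
The argument is that of Maker's ergodic theorem \cite{maker}, which is used for a similar purpose in \cite{cfs}. We may assume that $s > 0$. Let $g_\delta = \sup_{\eps \le \delta} (f_\eps - b)_+$, so that $\E[g_\delta] \to 0$ as $\delta \to 0$. For $\eps \le \delta$ and $r > 0$, the bound (\ref{nash}) gives
$$
\EEt_0\big[ f_\eps(\htau(s/\eps)) \big] \le b + 2 \, \PPt_0\big[ |\hX\e(s)|_\infty > r \big] + C \Big( \frac{\eps}{s} \Big)^{d/2} \sum_{|x|_\infty \le r/\sqrt{\eps}} g_\delta(\theta_x \tau).
$$
By the ergodic theorem for the translations of $\Z^d$, the last term converges almost surely to $C s^{-d/2} (2r)^d \, \E[g_\delta]$. By Theorem~\ref{t:qip}, the middle term converges to twice the probability that $|B(s)|_\infty > r$. It remains to let $\delta \to 0$ and then $r \to \infty$, along rationals.
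\end{proof}

\section{Conclusion}
\label{s:concl}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:joint}]
Fix an environment for which the conclusions of Theorem~\ref{t:qip} and Proposition~\ref{p:fdd} hold, and a sequence $\eps_n \to 0$. The pairs $(\hX\en, H\en|_{\Q_+})$ are tight in the Polish space $D(\R_+,\R^d) \times \R^{\Q_+}$, and Proposition~\ref{p:fdd} identifies their limit as $(B, H|_{\Q_+})$. The clocks are determined by their values at rational times. By Skorokhod's representation theorem and the continuity of $B$, we may therefore assume that, almost surely, $\hX\en \to B$ locally uniformly and $H\en(t) \to H(t)$ for every $t \in \Q_+$.

By monotonicity, $H\en \to H$ at every continuity point of $H$, and any given $T$ is almost surely such a point. For non-decreasing functions on $[0,T]$, convergence on a dense set containing $0$ and $T$ is equivalent to $M_1$ convergence \cite[Corollary~12.5.1]{whitt}. This proves Theorem~\ref{t:joint}.

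The stable subordinator $H$ is strictly increasing and unbounded, so its inverse $H^{-1}(t) = \inf\{s : H(s) > t\}$ is finite and continuous. If a rational $s \ge 0$ is larger (resp.\ smaller) than $H^{-1}(t)$, then $H(s)$ is larger (resp.\ smaller) than $t$, and the same is true of $H\en(s)$ for large $n$. Hence $(H\en)^{-1} \to H^{-1}$ pointwise. These functions are monotone and their limit is continuous, so the convergence is locally uniform. By (\ref{timechange}) and the continuity of $B$, it follows that $X\en \to B \circ H^{-1}$ locally uniformly, and in particular in the $J_1$ topology. This proves Theorem~\ref{t:main}.
\end{proof}

\section{Appendix}
\label{s:app}

We prove here the facts used above about the variables $K$ and $W$, defined in (\ref{defK}) and (\ref{defW}).

\begin{prop}
\label{p:W}
All moments of $W$ are finite, and $0 < K \le W$.
\end{prop}

\begin{proof}
The variable $W_r$ involves only the depths $\tau_x$ with $|x|_\infty \in \{r,r+1\}$, so $W_2, W_4, \ldots$ are independent. Since $c_{xy} \le \tau_x \tau_y$, each of them has a finite moment of order $\alpha/2$. By Markov's inequality, for every $n$,
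$$
\P[W > t] \le \prod_{j=1}^n \P[W_{2j} > t] \le C_n t^{-n\alpha/2},
$$
which proves the first claim. The test functions $\1_{\Lambda_r}$ give $K \le W$. Lastly, take $\nu = 0$ in (\ref{dirichlet}) and let $\mu \to 0$. Since $G \le C$, every finitely supported $f$ with $f(0) = 1$ has $\cE(f) \ge 1/C$, and so $K > 0$.
\end{proof}

The truncation in the next proof is the one used in the appendix of \cite{mou} for the walk without killing.

\begin{prop}
\label{p:green}
Fix $\tau$, and let $\mu, \nu \to 0$ and $\tau_0' \to \infty$ in such a way that $\nu \tau_0' \to v \in (0,\infty)$. Then $G'(0,0)^{-1} \to v + K$.
\end{prop}

\begin{proof}
We use (\ref{dirichlet}) in the environment $\tau'$. If $f$ is admissible in (\ref{defK}), then $\cE'(f) = \cE(f)$ and $\sum_x k'(x) f(x)^2 \to v$. Hence $\limsup G'(0,0)^{-1} \le v + K$.

Conversely, let $f$ be finitely supported with $f(0) = 1$, so that $\sum_x k'(x) f(x)^2 \ge \nu \tau_0'$. It is enough to show that $\cE'(f) \ge K - o(1)$, uniformly in $f$. For $a = 0$, this is the definition of $K$. For $a > 0$, let $\eta = (K/(\tau_0')^a)^{1/2}$, which tends to $0$ and may be assumed smaller than $1$. If $f(y) < 1 - \eta$ for some $y \sim 0$, then $\cE'(f) \ge (\tau_0')^a \eta^2 = K$. Otherwise, $g = \min(1, f/(1-\eta))$ is admissible in (\ref{defK}), and
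\[
\cE'(f) \ge (1-\eta)^2 \, \cE'(g) = (1-\eta)^2 \, \cE(g) \ge (1-\eta)^2 K. \qedhere
\]
\end{proof}

\end{document}
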